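# Hyperbolic Generalized Cartan Matrices of Rank 3 with a Lattice Weyl Vector. The Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We finish the classification of hyperbolic generalized Cartan matrices of rank 3 and of arithmetic type with a lattice Weyl vector. The elliptic matrices were found by Gritsenko–Nikulin and by Allcock. We find all the others, in particular all matrices of parabolic type. They form six infinite families and five sporadic cases, and they are given by the paths in eleven explicit graphs. Nothing is assumed about symmetry or twisting coefficients.

## 0. Introduction

The real simple roots of a Lorentzian Kac–Moody algebra define a hyperbolic generalized Cartan matrix with a lattice Weyl vector $\rho$. This matrix is either finite, of *elliptic type*, with $(\rho,\rho)<0$, or infinite, of *parabolic type*, with $(\rho,\rho)=0$; see [N2].

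In [GN2], Gritsenko and Nikulin proposed to find all matrices of both types in rank 3. Their Theorem 1.2.1 lists 60 matrices under three restrictions: the type is elliptic, the matrix is twisted to a symmetric one, and the twisting coefficients are at most 12. Allcock [A] removed the last two restrictions and obtained 994 matrices. He left the parabolic case open.

The answer in that case cannot be a finite list, since Nikulin [N2, Example 1.3.4] constructed an infinite series. The symmetric parabolic case with a zero angle is described in [GN1, Theorem 4.2]. Several individual parabolic matrices appear, with automorphic corrections, in [GN3] and [GN4].

Here we remove the first restriction as well.

**Theorem.** *A hyperbolic generalized Cartan matrix of rank 3 has arithmetic type and a lattice Weyl vector if and only if it is one of Allcock's 994 matrices or has the form*
$$a_{ij}=\frac{q_i+q_j-(x_i-x_j)^2}{q_j},\qquad i,j\in\mathbb Z,$$
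*where $(x_i,q_i)$ runs along a path in one of the eleven graphs of Table 1. The matrices of parabolic type are those given by periodic paths.*

We also determine when two paths give the same matrix.

In Sect. 1 we translate the problem into one about chains of circles and solve it. Starting from a narrow part of the polygon is Nikulin's idea [N1], and adding sides one at a time is the method of [GN2] and [A]. For infinite polygons this procedure does not terminate. We use it only to determine the pieces between vertices at infinity. Congruences then show how these pieces can be combined. All calculations can be checked by hand.

In Sect. 2 we single out the matrices twisted to symmetric ones and count the parabolic matrices of a given period. Ranks above 3 are not considered; see [GN5] for the elliptic case in which the Weyl group is generated by all 2-reflections.

## 1. Classification of hyperbolic generalized Cartan matrices of rank 3 with an isotropic lattice Weyl vector

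### 1.1. Hyperbolic generalized Cartan matrices and chains of circles

We use the terminology of [GN2, Sect. 1.1]. Generalized Cartan matrices are indecomposable and symmetrizable, and are considered up to renumbering. A hyperbolic matrix $A$ of rank 3 has the form
$$a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i),$$
where the $\alpha_i$ generate a lattice $M$ of signature $(2,1)$. They are the outward normals to the sides of a polygon $\mathcal M$ in the hyperbolic plane. This polygon is fundamental for the Weyl group $W$. A *lattice Weyl vector* is a vector $\rho\in M\otimes\mathbb Q$ with $(\rho,\alpha_i)=-(\alpha_i,\alpha_i)/2$ for all $i$.

The matrix has *arithmetic type* [N2, Sect. 1.4] if the cone $\{z\mid (z,\alpha_i)\le0\text{ for all }i\}$ contains no vector of positive square. Equivalently, the closure of $\mathcal M$ contains no arc of the absolute. It has *restricted arithmetic type* if $W\rtimes\operatorname{Sym}(A)$ has finite index in $O^+(M)$. The second condition implies the first, because an infinite normal subgroup of a discrete group of finite covolume has the whole absolute as its limit set.

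Let $A$ have arithmetic type and a lattice Weyl vector. Then $\rho$ lies in the cone above, so $(\rho,\rho)\le0$. The coroots $\alpha_i^\vee=2\alpha_i/(\alpha_i,\alpha_i)$ lie in $M^*$, so their squares $4/(\alpha_i,\alpha_i)$ take finitely many values. If $(\rho,\rho)<0$, it follows that $A$ is finite and $\mathcal M$ has finite area. This is the *elliptic type*. If $(\rho,\rho)=0$ and the arithmetic type is restricted, $A$ has *parabolic type*.

For rational numbers, $a\mid b$ means $b/a\in\mathbb Z$. By the *circle* $(x,q)$, where $x,q\in\mathbb Q$ and $q>0$, we mean the circle with centre $x$ on the real line and radius $\sqrt q$. We call $q$ its *size*.

**Definition 1.1.1.** A *chain* is a sequence of circles $(x_i,q_i)$, $i\in\mathbb Z$, with increasing centres and finitely many different sizes, such that the numbers $N_{ij}=(x_i-x_j)^2-q_i-q_j$ satisfy
$$q_j\mid N_{ij}\quad\text{for all }i,j,\tag{1.1.1}$$
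$$0\le N_{i,i+1}\le2\sqrt{q_iq_{i+1}}\quad\text{for all }i.\tag{1.1.2}$$
Two chains are *similar* if, up to renumbering, they differ by a map $(x,q)\mapsto(\lambda x+\mu,\lambda^2q)$ with $\lambda\in\mathbb Q^*$ and $\mu\in\mathbb Q$. A chain is *periodic* if it is preserved by a non-zero translation.

**Proposition 1.1.2.** *The formula $a_{ij}=-N_{ij}/q_j$ gives a bijection between chains up to similarity and hyperbolic generalized Cartan matrices of rank 3 and of arithmetic type with an isotropic lattice Weyl vector. Periodic chains correspond to matrices of parabolic type.*

*Proof.* Let $A$ be such a matrix. After a rational rescaling of the form, choose a basis $\rho,\rho',e$ of $M\otimes\mathbb Q$ with
$$(\rho',\rho')=(\rho,e)=(\rho',e)=0,\qquad(\rho,\rho')=-1,\qquad(e,e)=1.$$
As in Conway's description of the Leech roots [C], put $z(x,q)=\rho'+xe+\tfrac12(x^2-q)\rho$. Then
$$-2\bigl(z(x,q),z(x',q')\bigr)=(x-x')^2-q-q'.$$
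Since $(\rho,\alpha_i^\vee)=-1$, we have $\alpha_i^\vee=z(x_i,q_i)$ with $q_i=4/(\alpha_i,\alpha_i)$. Hence $a_{ij}=-N_{ij}/q_j$, which gives (1.1.1).

The vectors $z(t,-h^2)$ identify the hyperbolic plane with the upper half-plane, and $\mathcal M$ becomes the region outside all the circles. For $i\ne j$ we have $N_{ij}\ge0$, so no centre lies in the closed disc of another circle. Thus the centres are uniformly separated, and both ends of the real diameters increase with the centres. Arithmetic type means that these diameters cover the line. Equivalently, the centres can be numbered by $\mathbb Z$ and consecutive circles meet. This is (1.1.2).

Conversely, take a chain and put $\alpha_i=2z(x_i,q_i)/q_i$. By (1.1.2), the distance between consecutive centres exceeds both radii. Hence $N_{ij}>0$ for $|i-j|\ge2$, and $(a_{ij})$ is an indecomposable generalized Cartan matrix. The $\alpha_i$ span the space, because the $x_i$ are unbounded and the $q_i$ are bounded. Their products $2a_{ij}/q_i$ have bounded denominators, so after rescaling they generate a lattice. The vector $\rho$ is a lattice Weyl vector, and the type is arithmetic.

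The matrix determines the sizes up to a common factor, and then the distances. So it determines the chain up to similarity. Finally, $\operatorname{Sym}(A)$ fixes $\rho$, and so it is the group of isometries of the line preserving the chain. The area of $\mathcal M/\operatorname{Sym}(A)$ is finite exactly when this group contains a non-zero translation. ∎

### 1.2. The classification of chains

For $\kappa\in\mathbb N$ put
$$\Sigma_\kappa=\{(x,q)\in\mathbb Z\times\mathbb N\ :\ q\mid\kappa,\ \ q\mid2x,\ \ q\equiv x^2\bmod\kappa\}.\tag{1.2.1}$$
Any two circles of $\Sigma_\kappa$ satisfy (1.1.1), because $N_{ij}=(x_i^2-q_i)+(x_j^2-q_j)-2x_ix_j$.

We write an explicit circle as its size with the centre as a subscript. Thus $4_{10}$ has radius 2 and centre 10. Table 1 defines directed graphs $\Gamma_\kappa$ on subsets of $\Sigma_\kappa$. Each circle on the left of an arrow is joined to each circle on its right, and all arrows are repeated under the translations $x\mapsto x+nT$, $n\in\mathbb Z$.

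*Paths* are infinite in both directions. A path in $\Gamma_\kappa$ is *reduced* if the least common multiple of its sizes is $\kappa$ and, when $\kappa=48$, the size 1 occurs.

**Theorem 1.2.1.** *Every path in a graph of Table 1 is a chain, and every chain is similar to a reduced path. Two reduced paths are similar if and only if they belong to the same graph and differ by a map $x\mapsto\pm x+nT$, $n\in\mathbb Z$.*

**Table 1.** The graphs $\Gamma_\kappa$.

| $\kappa$ | $T$ | arrows |
|---|---|---|
| 4 | 2 | $4_0,1_1\to1_3,4_4$ |
| 8 | 4 | $8_0,1_1\to1_3,8_4$; $\ 4_2,1_3\to1_5,4_6$ |
| 12 | 6 | $12_0\to4_4,12_6$; $\ 1_1\to4_4$; $\ 4_2\to1_5,12_6$; $\ 4_4,1_5\to1_7,4_8$ |
| 20 | 10 | $20_0,4_2\to5_5\to4_8,20_{10}$; $\ 4_8\to4_{12}$ |
| 24 | 12 | $24_0,4_2\to1_5,12_6$; $\ 1_5\to1_7$; $\ 12_6,1_7\to4_{10},24_{12}$; $\ 4_{10}\to4_{14}$ |
| 48 | 24 | $48_0\to1_7\to4_{10}$; $\ 48_0,4_2\to16_8$; $\ 16_8,4_{10}\to4_{14},16_{16}$; $\ 4_{14}\to1_{17}\to48_{24}$; $\ 16_{16}\to4_{22},48_{24}$; $\ 4_{22}\to4_{26}$ |
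| 10 | 10 | $10_0\to5_5\to10_{10}$ |
| 14 | 14 | $14_0\to2_4\to7_7\to2_{10}\to14_{14}$ |
| 30 | 30 | $30_0\to6_6\to10_{10}\to15_{15}\to10_{20}\to6_{24}\to30_{30}$ |
| 84 | 42 | $84_0\to28_{14}\to21_{21}\to28_{28}\to84_{42}$ |
| 144 | 72 | $144_0\to36_{18}\to9_{27}\to16_{32}\to16_{40}\to9_{45}\to36_{54}\to144_{72}$ |

*Proof.* The circles of $\Gamma_\kappa$ lie in $\Sigma_\kappa$, and every arrow satisfies (1.1.2). So paths are chains. We now consider an arbitrary chain. We often *reverse* it by $x\mapsto-x$.

**Step 1. Three consecutive circles.** Two consecutive circles define a vertex of $\mathcal M$. Put $D=(x_{i+1}-x_i)^2$. The numbers $N_{i,i+1}/q_i$ and $N_{i,i+1}/q_{i+1}$ are non-negative integers with product at most 4.

If they vanish, the vertex is *right*, and its *type* is the ratio $q_i{:}q_{i+1}$. Otherwise $(q_i,q_{i+1},D)$ is proportional to one of
$$\mathsf A=(1,1,3),\quad\mathsf B=(1,2,5),\quad\mathsf B'=(2,1,5),\quad\mathsf G=(1,3,7),\quad\mathsf G'=(3,1,7),$$
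and the vertex is *acute*, or to one of $(1,1,4)$, $(1,4,9)$, $(4,1,9)$, and the vertex is *ideal*. At an ideal vertex the circles are tangent. The sequence of types determines the chain up to similarity.

Since $D$ is a rational square, the sizes at an ideal vertex are squares. Modulo squares, the sizes at an acute vertex are 3 for $\mathsf A$, 5 and 10 for $\mathsf B,\mathsf B'$, and 7 and 21 for $\mathsf G,\mathsf G'$. Hence two consecutive non-right vertices are both ideal, or form one of the pairs $\mathsf{AA}$, $\mathsf{BB'}$, $\mathsf{B'B}$, $\mathsf{GG'}$, $\mathsf{G'G}$. The last pair gives $N_{02}/q_0=22/3$ for its circles $0,1,2$, and so is impossible.

Now suppose that the second vertex of the circles $0,1,2$ is right. Multiply the sizes and squared distances by a common factor, so that the first vertex has the primitive integral triple $(m,n,D)$. Put
$$u=N_{02}/q_0\in\mathbb N,\qquad k=2(x_1-x_0)(x_2-x_1)>0,\qquad c=D+n-m.$$
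From $(x_2-x_1)^2=n+q_2$ we get
$$k=mu-c,\qquad q_2=(k^2-4Dn)/4D.$$
The condition $q_2\mid N_{02}$ says that
$$k^2-4Dn\ \text{ is a positive divisor of }\ 4D(k+c).\tag{1.2.2}$$
It then also divides $4D(4Dn-c^2)$.

For $\mathsf A,\mathsf B,\mathsf B',\mathsf G,\mathsf G'$ the last number is $36,80,80,84,84$, so $k\le12$. The only solutions of (1.2.2) with $m\mid k+c$ are $k=4$ for $\mathsf A$ and $k=7$ for $\mathsf G'$. The possible successors of acute vertices are therefore
$$\mathsf A\to\mathsf A,\ 3{:}1;\qquad\mathsf B\to\mathsf B'\to\mathsf B;\qquad\mathsf G\to\mathsf G'\to4{:}3.\tag{1.2.3}$$
By reversal, a right vertex precedes an acute one only in the cases $1{:}3\to\mathsf A$ and $3{:}4\to\mathsf G$.

If the first vertex is right, of type $m{:}n$, then $D=m+n$ and $c=2n$. Condition (1.2.2) becomes
$$E=mu^2-4n(u+1)\ \text{ is a positive divisor of }\ 4(m+n)u,\tag{1.2.4}$$
and the second vertex has type $4n(m+n){:}mE$. Put $v=N_{02}/q_2=4(m+n)u/E$. Then $(uv-4)E=4n(u+2)^2$, so $uv>4$ and
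$$uv(uv-4)E^2=16n(m+n)u^2(u+2)^2.$$
Since $uv(uv-4)=(uv-2)^2-4$ is not a square, neither is $n(m+n)$. Solving for $m/n$, and using the symmetry between $u$ and $v$, we also get
$$\frac{q_1}{q_0}=\frac{u(uv-4)}{4(uv+u+v)},\qquad\frac{q_1}{q_2}=\frac{v(uv-4)}{4(uv+u+v)}.\tag{1.2.5}$$

Call $m{:}n$ *closing* if $n(m+n)$ is a square, that is, if the second circle has rational radius. We have shown that *a right vertex is followed by an ideal vertex if and only if its type is closing.*

**Step 2. Ideal vertices.** Place an ideal vertex at 0, with diameters $[-2s,0]$ and $[0,2]$, where $s\in\{1,2,\frac12\}$. Let $(x,q)$ be the next circle on the right, and put $p=x^2-q$. This circle is tangent or orthogonal to the circle on $[0,2]$.

In the tangent case, $(x,p)$ is $(\frac52,6)$, $(3,8)$ or $(4,12)$.

In the orthogonal case, $q=x(x-2)$ and $p=2x$. For this circle and the circle on $[-2s,0]$ we have $N=2(s+1)x$, which must be divisible by $q$ and by $s^2$. Thus $x=2+2(s+1)/w$, where the natural number $w$ divides $16$, $9$, $36$ for $s=1$, $2$, $\frac12$ respectively:
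$$\begin{aligned}s=1:&\quad x=6,\ 4,\ 3,\ \tfrac52,\ \tfrac94;\\ s=2:&\quad x=8,\ 4,\ \tfrac83;\\ s=\tfrac12:&\quad x=5,\ \tfrac72,\ 3,\ \tfrac{11}4,\ \tfrac52,\ \tfrac73,\ \tfrac94,\ \tfrac{13}6,\ \tfrac{25}{12}.\end{aligned}$$

Let $(x',p')$ be the same data for the image of the chain under $t\mapsto-t/s$. This image has $1/s$ in place of $s$. For the two outer circles, (1.1.1) gives
$$q\mid x^2+2sxx'+s^2p'.$$
We apply this in the orthogonal case.

Suppose a prime $\ell\ge5$ divides the numerator of $x$. Then it divides the numerator of $q$, and hence that of $p'$. This is impossible for $s=\frac12$. For $s=1$ it forces $x=x'=\frac52$ and $p'=5$.

Suppose $x=\frac94$. Then $q=\frac9{16}$, so $2xx'+sp'$ is 3-adically divisible by 9. This fails for $x'=\frac83$. All other $x'$ are 3-integral, so 9 divides the numerator of $p'$. This forces $s=1$ and $x'=\frac94$.

Hence a right vertex which follows an ideal vertex has one of the types
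$$\begin{aligned}s=1:&\quad1{:}24,\ \ 1{:}8,\ \ 1{:}3,\ \ 4{:}5,\ \ 16{:}9;\\ s=2:&\quad1{:}48,\ \ 1{:}8,\ \ 9{:}16;\\ s=\tfrac12:&\quad1{:}3.\end{aligned}\tag{1.2.6}$$
Moreover, *for $4{:}5$ and $16{:}9$ the four circles are symmetric about the ideal vertex.* By reversal, the only closing types which can occur in a chain are the reverses of the types (1.2.6).

**Step 3. Consecutive right vertices.** Table 2 solves (1.2.4) for the types we need. The range consists of the $u$ with $0<E\le4(m+n)u$. To shorten the check, note that $E$ must divide $16n(m+n)$. Brackets mark closing types excluded by Step 2.

**Table 2.** Right successors of right vertices.

| $m{:}n$ | range of $u$ | solutions $u$ | next types |
|---|---|---|---|
| 1:1 | 5–12 | 5, 6 | 8:1, 1:1 |
| 1:8 | 33–68 | 33, 34, 40 | [288:1], 8:1, 1:1 |
| 1:2 | 9–20 | 9, 10 | 24:1, 2:1 |
| 2:1 | 3–8 | 3, 4 | 3:1, 1:2 |
| 1:3 | 13–28 | 13, 14, 18 | 48:1, 3:1, 1:2 |
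| 1:24 | 97–196 | 97, 98, 108 | [2400:1], 24:1, 2:1 |
| 1:48 | 193–388 | 193, 194, 208 | [9408:1], 48:1, 3:1 |
| 4:5 | 6–14 | 6, 7, 10 | [45:4], 5:4, 1:4 |
| 1:4 | 17–36 | 17, 18 | [80:1], 4:1 |
| 4:1 | 2–6 | 2, 3 | 5:4, 1:4 |
| 4:3 | 4–10 | 4, 5 | [21:4], 3:4 |
| 2:7 | 15–32 | 15, 16 | [63:1], 7:2 |
| 7:2 | 2–6 | 2, 4 | 18:7, 1:7 |
| 1:7 | 29–60 | 29, 30 | [224:1], 7:1 |
| 7:1 | 2–5 | 2 | 2:7 |
| 3:5 | 8–17 | 10 | 2:3 |
| 2:3 | 7–16 | 7, 8 | [15:1], 3:2 |
| 3:2 | 4–9 | 4 | 5:3 |
| 5:3 | 4–9 | 6 | 1:5 |
| 1:5 | 21–44 | 21, 22 | [120:1], 5:1 |
| 5:1 | 2–5 | 2 | 3:5 |
| 18:7 | 3–7 | 3 | [7:9] |
| 5:44 | 37–74 | 40 | 11:5 |
| 3:22 | 31–63 | 33 | 8:3 |
| 7:20 | 13–27 | 16 | 5:7 |
| 5:7 | 7–15 | 7 | 16:5 |
| 16:5 | 2–6 | 2 | [105:16] |

There are no solutions for the following types, whose ranges are given in parentheses:

3:4 (7–15), 8:3 (3–7), 11:5 (3–7), 3:13 (19–39), 3:17 (24–49), 8:17 (10–21), 10:17 (8–17), 8:19 (11–23), 20:29 (7–15), 35:46 (7–14), 39:41 (6–12), 45:76 (8–17), 55:92 (8–17), 77:92 (6–13), 119:124 (6–12).

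**Step 4. Chains without ideal vertices.** No closing type occurs in such a chain. Suppose it has an acute vertex. By Steps 1 and 3, applied in both directions, the types run through one of the cycles
$$\mathsf A\to\mathsf A,\qquad\mathsf B\to\mathsf B'\to\mathsf B,\qquad\mathsf G\to\mathsf G'\to4{:}3\to3{:}4\to\mathsf G.$$
These give the path $\cdots\to12_0\to12_6\to\cdots$ in $\Gamma_{12}$ and the paths $\Gamma_{10}$ and $\Gamma_{84}$.

Suppose all vertices are right. Let $q_1$ be the least size, and reverse the chain if necessary so that $u\le v$ in (1.2.5). The inequality $q_1\le q_2$ reads $u(v^2-4v-4)\le8v$. Together with $uv>4$, it leaves the 25 pairs of Table 3.

**Table 3.** The ratios $q_1{:}q_2$. An asterisk means that $q_1{:}q_0$ is shown instead.

| $u$ | $v$ | types |
|---|---|---|
| 1 | 5–12 | 5:44, 3:13, 7:20, 8:17, 45:76, 5:7, 77:92, [24:25] |
| 2 | 3–8 | 3:22, **2:7**, 3:17\*, **3:5**, 35:46, 3:13\* |
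| 3 | 3–7 | **1:4**, 8:19, 55:92, [7:9], 119:124 |
| 4 | 4–6 | **1:2**, 20:29, 10:17\* |
| 5 | 5, 6 | 3:4, 39:41 |
| 6 | 6 | **1:1** |

By Step 3, only the five types in boldface can be followed by infinitely many right vertices. In each case the continuation is unique and runs through one of the cycles
$$(1{:}1),\qquad(1{:}2,\ 2{:}1),\qquad(1{:}4,\ 4{:}1),$$
$$(2{:}7,\ 7{:}2,\ 1{:}7,\ 7{:}1),\qquad(3{:}5,\ 2{:}3,\ 3{:}2,\ 5{:}3,\ 1{:}5,\ 5{:}1).$$
Each cycle is its own reverse, so the continuation to the left is determined as well. We obtain reduced paths in $\Gamma_8$, $\Gamma_{24}$, $\Gamma_{20}$, $\Gamma_{14}$ and $\Gamma_{30}$ respectively.

**Step 5. Blocks.** From now on the chain has an ideal vertex. Cut it at all ideal vertices into *blocks*. Read each block starting from an ideal vertex at one of its ends. By (1.2.6) and Steps 1 and 3, its sequence of sizes is, up to a square factor, one of the following:

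- (a) $1$;
- (b) $16,9$ or $9,16$;
- (c) $4,5,20,5,20,\dots,5,4$, possibly without any 20;
- (d) $1,8,\dots,8,1$;
- (e) $1$, then numbers of the form $3\cdot2^j$, then a number $4^l$, where $j,l\in\mathbb Z$.

In (e) the first vertex is $1{:}3$, $1{:}24$ or $1{:}48$, the last is the reverse of one of these, and the others are $\mathsf A$, $1{:}2$ or $2{:}1$. Blocks (c), (d), (e) may be infinite, and then they have no last term.

If a block (c) occurs, the symmetry found in Step 2 shows that its neighbours are blocks (c) on the same scale. By induction the chain is a reduced path in $\Gamma_{20}$.

If a block (b) occurs, the same symmetry gives consecutive sizes $9,16,16,9$. The vertices on both sides of these four circles are ideal. Since $9{:}16$ appears in (1.2.6) only for $s=2$, the adjacent sizes are 36. So we may assume that the chain contains
$$36_{18},\quad9_{27},\quad16_{32},\quad16_{40},\quad9_{45}.$$
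Consider the five polynomials $f_i(t)=(t-x_i)^2-q_i$. Their consecutive differences are
$$18t-432,\quad10t-288,\quad16t-576,\quad10t-432,$$
and these generate a group containing $144$ and $2t$.

Every circle $(x,q)$ of the chain satisfies $q\mid f_i(x)$. Hence $q\mid144$ and $q\mid2x$. Also 16 divides both $(x-32)^2-q$ and $(x-40)^2-q$, so $x$ and $q$ are integers with $q\equiv x^2\bmod16$. The circle $9_{27}$ gives the same congruence modulo 9. Thus the chain lies in $\Sigma_{144}$.

**Step 6. Chains made of blocks (a), (d), (e).** Scale the chain so that one size is 1. All rational radii are then powers of 2. The other sizes have the form $2\cdot4^j$ in blocks (d) and $3\cdot2^j$ in blocks (e).

For two circles of sizes $q,q'$ with centres at distance $d$, we have $q'\mid d^2-q$. This has three consequences.

- Blocks (d) and (e) cannot both occur, since 2 is not a square modulo 3.
- If $\operatorname{ord}_2q'>\operatorname{ord}_2q$, then $\operatorname{ord}_2q$ is even.
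- If $\operatorname{ord}_2q'\ge\operatorname{ord}_2q+2$, then $q$ is a square, since 3 is not a square modulo 4.

Let $Q$ be the greatest of the sizes with maximal $\operatorname{ord}_2$. By these three facts, $Q$ has the factor 3 whenever a block (e) occurs. So every size divides $Q$. Scale by a power of 2 so that $Q\in\{8,16,24,48\}$, and move the centre of a circle of size $Q$ to 0. Then all circles satisfy
$$q\mid Q,\qquad Q\mid x^2-q.\tag{1.2.7}$$
The only possible non-square sizes are $Q$ itself, and 12 when $Q=24$.

We claim that *a circle of rational radius $r$ with $16r^2\mid Q$ has a neighbour of size $3r^2$, $8r^2$, $24r^2$ or $48r^2$.* Let its diameter be $[ra,r(a+2)]$. By (1.2.7), $16\mid a(a+2)$. So $a$ is an even integer, and after reversal we may assume $8\mid a$. A tangent neighbour on the right would have diameter $[r(a+2),rb]$ with $b\in\{a+3,a+4,a+6\}$. Then $16\nmid(a+2)b$, which contradicts (1.2.7). So the circle is an end of a block (d) or (e), and the claim follows.

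Suppose a rational radius $r\le\frac12$ occurs. The claim leaves only $r=\frac12$ and $Q=24$, with an orthogonal neighbour $(y,12)$. Here $y\equiv2\bmod4$ by (1.2.7). For the small circle,
$$x^2-q=(y\pm\tfrac72)^2-\tfrac14=(y\pm3)(y\pm4)\equiv2\bmod4,$$
which contradicts (1.2.7). So all sizes are integers, and by (1.2.7) so are all centres.

For $q\in\{1,4,8,12,24\}$, the condition $q\mid x^2$ implies $q\mid2x$. There are four cases.

- If $Q=8$ or $Q=24$, the chain lies in $\Sigma_Q$.
- If $Q=16$, all sizes are squares, so the claim excludes the size 1. After scaling by $\frac12$, the chain lies in $\Sigma_4$.
- If $Q=48$ and the size 1 does not occur, the same scaling puts the chain in $\Sigma_{12}$.
- If $Q=48$ and a circle $(y,1)$ occurs, take any circle $(x,q)$ with $q\in\{16,48\}$. Then 16 divides $x^2$, $y^2-1$ and $(x-y)^2-1$. Hence $8\mid x$, and so $q\mid2x$. The chain lies in $\Sigma_{48}$.

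**Step 7. The graphs.** Modulo $T$, the sets obtained in Steps 5 and 6 are
$$\begin{aligned}\Sigma_4:&\ \ 4_0,\ 1_1;\\ \Sigma_8:&\ \ 8_0,\ 1_{\pm1},\ 4_2;\\ \Sigma_{12}:&\ \ 12_0,\ 1_{\pm1},\ 4_{\pm2};\\ \Sigma_{24}:&\ \ 24_0,\ 1_{\pm1},\ 4_{\pm2},\ 1_{\pm5},\ 12_6;\\ \Sigma_{48}:&\ \ 48_0,\ 1_{\pm1},\ 4_{\pm2},\ 1_{\pm7},\ 16_{\pm8},\ 4_{\pm10};\\ \Sigma_{144}:&\ \ 144_0,\ 1_{\pm1},\ 4_{\pm2},\ 1_{\pm17},\ 36_{\pm18},\ 9_{\pm27},\ 16_{\pm32},\ 4_{\pm34}.\end{aligned}$$
In $\Sigma_{24}$ and $\Sigma_{48}$, the circle $1_1$ has no successor satisfying (1.1.2). In $\Sigma_{144}$ the same holds for $1_1$, $4_2$, $1_{17}$ and $4_{-34}$. These circles and their mirror images cannot occur in a chain. Among the remaining circles, the pairs satisfying (1.1.2) are exactly the arrows of Table 1. The paths obtained in Steps 5 and 6 are reduced by construction.

Finally, let reduced paths in $\Gamma_\kappa$ and $\Gamma_{\kappa'}$ be similar. Then $\kappa'=\lambda^2\kappa$. If $\kappa\ne\kappa'$, the pair is $\{4,144\}$ or $\{12,48\}$. But the ratio of the greatest size to the least is at most 4 for $\Gamma_4$ and equals 16 for $\Gamma_{144}$. It is at most 12 for $\Gamma_{12}$ and equals 48 for reduced paths in $\Gamma_{48}$. Hence $\kappa=\kappa'$ and $\lambda=\pm1$.

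For $\kappa\ne20$, both paths contain circles of size $\kappa$, and their centres lie in $T\mathbb Z$. For $\kappa=20$, both contain circles of size 5, with centres in $5+10\mathbb Z$. In either case $\mu\in T\mathbb Z$. ∎

By [A, Theorem 1], there are exactly 994 hyperbolic generalized Cartan matrices of rank 3 and of elliptic type with a lattice Weyl vector. Together with Proposition 1.1.2 and Theorem 1.2.1, this proves the Theorem of the Introduction.

*Remark 1.2.2.* Modulo $T$, each of the first six graphs is strongly connected and has a circle with two successors. So each gives infinitely many matrices of parabolic type. Nikulin's series belongs to $\Gamma_4$. Each of the last five graphs gives exactly one matrix. In all cases the simple roots have at most four different lengths.

## 2. Matrices twisted to symmetric ones. The number of parabolic matrices

### 2.1. Symmetric matrices and matrices twisted to them

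Recall that $A$ is *twisted to a symmetric matrix* if $a_{ij}=\lambda_jb_{ij}/\lambda_i$, where $(b_{ij})$ is a symmetric generalized Cartan matrix and the $\lambda_i$ are natural numbers with greatest common divisor 1. The next statement is the parabolic counterpart of [GN2, Theorem 1.2.1], with no bound on the $\lambda_i$ assumed.

**Theorem 2.1.1.** *The hyperbolic generalized Cartan matrices of rank 3 and of parabolic type which have a lattice Weyl vector and are twisted to symmetric matrices are the following:*

1. *the three symmetric matrices $a_{ij}=2-t(i-j)^2$, $t=2,3,4$;*
2. *one matrix with all angles zero for each non-constant periodic sequence $\lambda_i\in\{1,2\}$, up to shift and reversal;*
3. *one matrix with all angles right and twisting coefficients $1,2$, repeated periodically;*
4. *the matrix of $\Gamma_{144}$, with twisting coefficients $1,2,4,3,3,4,2$, repeated periodically.*

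*Proof.* If $A$ is twisted to a symmetric matrix, then $q_i$ is proportional to $\lambda_i^{-2}$, so all ratios $q_i/q_j$ are squares. Conversely, suppose they are squares. Then $b_{ij}=-N_{ij}/\sqrt{q_iq_j}$ is rational and has the integral square $a_{ij}a_{ji}$. So it is an integer, and $A$ is twisted to $(b_{ij})$.

By Table 1, the reduced paths with this property are the paths of constant size in $\Gamma_8$ and $\Gamma_{12}$, all reduced paths in $\Gamma_4$, the path with sizes $20,5$ in $\Gamma_{20}$, and $\Gamma_{144}$. In $\Gamma_4$ every sequence of sizes 1 and 4 occurs. The constant sizes $8,12,4$ give $t=2,3,4$. ∎

### 2.2. The number of matrices with a given period

The *period* of a parabolic matrix is the number of circles of its chain modulo the translations preserving the chain.

**Proposition 2.2.1.** *The number of hyperbolic generalized Cartan matrices of rank 3 and of parabolic type with a lattice Weyl vector and period $n$ is asymptotic to $2^n/n$.*

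*Proof.* By Theorem 1.2.1, we count reduced primitive closed walks of length $n$ in the finite graphs $\Gamma_\kappa/T\mathbb Z$, up to rotation and reversal.

For $\kappa=4$ and $\kappa=8$ the graph is strongly connected, has a loop, and has two arrows leaving each circle. So each of these two graphs has $(1+o(1))2^n$ closed walks of length $n$.

The other graphs are strongly connected, with at most two arrows leaving each circle and only one leaving some circle. By the Perron–Frobenius theorem their spectral radii are less than 2. The same holds for proper subgraphs of the first two graphs, so non-reduced walks are negligible.

There are $O(n2^{n/2})$ walks which are imprimitive or agree with a rotation of their reverse. The remaining walks fall into classes of size $2n$. The total is therefore asymptotic to $2\cdot2^n/(2n)$. ∎
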